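\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{rk}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\oB}{\overline{B}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Vopt}{V^{\mathrm{opt}}_\vartheta}
\newcommand{\Av}{\mathsf A_n}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Efficient estimation in a two-factor model:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

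\begin{abstract}
We consider the estimation of the time to maturity parameter in a two-factor HJM model with stochastic volatilities $\sigma$ and $\osig$, from high-frequency observations of two prices. F\'eron, Gruet and Hoffmann attained the semiparametric information bound for volatilities that have H\"older regularity above $1/2$ and lie between known positive constants. We show that no smoothness is needed, and we determine exactly how much integrability is. Let $\sigma,\osig\in L^p$ and $1/\osig\in L^s$, let the drift be in $L^q$, and let the jumps be $r$-summable. Some estimator attains the bound in all such models if and only if $q>1$, $r<1$, $p\ge 3+1/(1-r)$, $1/p+1/s\le 1/2$ and $1/p+1/q+2/s\le 1$. We also characterise the larger range in which the parametric rate is attainable. Between the two ranges, the bound can be approached arbitrarily closely but cannot be reached.
\end{abstract}

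\maketitle

\section{Introduction}

\subsection{Motivation and setting}

Two-factor models describe forward prices through a short-term factor, whose effect grows as maturity approaches, and a long-term factor common to all maturities. We study the model that F\'eron, Gruet and Hoffmann \cite{FGH} use for electricity contracts, and we allow for jumps. On a filtered space $(\Omega,\cF_T,(\cF_t)_{t\le T},\P)$, let
\begin{equation}\label{model}
X^j_t=X^j_0+\int_0^t b^j_u\,du+\int_0^t e^{-\vartheta(T_j-u)}\sigma_u\,dB_u+\int_0^t\osig_u\,d\oB_u+J^j_t,\qquad j=1,2.
\end{equation}
Here $(B,\oB)$ is a planar $(\cF_t)$-Brownian motion, and $b,\sigma,\osig$ are progressively measurable. The process $J$ is adapted, c\`adl\`ag and equal to the sum of its jumps $\delta J_t=J_t-J_{t-}$. The maturities $T\le T_1<T_2$ are known. We wish to estimate $\vartheta>0$ from $(X_{i\Delta_n})_{0\le i\le n}$, where $\Delta_n=T/n$ and $n\to\infty$.

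The main result of \cite{FGH}, Theorem 3 there, provides an estimator such that
\begin{equation}\label{eff}
\Delta_n^{-1/2}(\widetilde\vartheta_n-\vartheta)\to\cN(0,\Vopt),\qquad
\Vopt=\frac{(e^{\vartheta T_2}-e^{\vartheta T_1})^2}{(T_2-T_1)^2}\Big(\int_0^T\frac{e^{2\vartheta t}\sigma_t^2}{\osig_t^2}\,dt\Big)^{-1},
\end{equation}
the limit being Gaussian conditionally on $\cF_T$. For deterministic volatilities, $\Vopt$ is the semiparametric information bound. Following \cite{FGH}, we call an estimator satisfying \eqref{eff} \emph{efficient}. Their theorem requires $J=0$, a drift of Besov smoothness above $1/2$, and volatilities that are bounded above and below and $\alpha$-H\"older in mean square with $\alpha>1/2$. The estimator uses $\alpha$ and the bounds.

A linear change of coordinates turns \eqref{model} into a continuous-time regression with a constant slope. For that problem, Li, Todorov and Tauchen \cite{LTT} derived the efficiency bound in a Markov setting and attained it, in the presence of jumps, for nondegenerate It\^o semimartingale volatilities. This is the closest earlier result. The underlying theory of volatility functionals, due to Jacod and Rosenbaum \cite{JRo}, was extended to volatilities with long-memory components by Li and Liu \cite{LL}. All these works restrict the dynamics of the volatility. We ask what is really needed for \eqref{eff}, and assume only integrability.

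\begin{assumption}\label{ass}
For given $p\in[2,\infty]$, $q\in[1,\infty]$, $r\in[0,1]$ and $s\in(0,\infty]$, almost surely,
\[
\sigma,\osig\in L^p[0,T],\qquad b\in L^q[0,T],\qquad \sum_{t\le T}|\delta J_t|^r<\infty,\qquad 1/\osig\in L^s[0,T],\qquad \int_0^T\sigma_t^2dt>0 .
\]
\end{assumption}

We set $0^0=0$, so that $r=0$ means finitely many jumps. We write $\cM(p,q,r,s)$ for the class of all models \eqref{model} satisfying Assumption~\ref{ass}.

\subsection{Main results and organisation of the paper}

The answer is given by two conditions:
\begin{gather}
q>1,\qquad r<1,\qquad p\ge\max\Big\{\frac q{q-1},\,3+\frac1{1-r}\Big\},\tag{R}\label{R}\\
\frac1p+\frac1s\le\frac12,\qquad \frac1p+\frac1q+\frac2s\le1.\tag{E}\label{E}
\end{gather}
Theorems \ref{thm:rate}--\ref{thm:lower} below show the following, with all boundary cases included.
\begin{quote}\it
An estimator with rate $\Delta_n^{1/2}$ throughout $\cM(p,q,r,s)$ exists if and only if \eqref{R} holds. An estimator that is efficient throughout $\cM(p,q,r,s)$ exists if and only if \eqref{R} and \eqref{E} hold.
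\end{quote}
We single out three cases.
\begin{enumerate}
\item The class $\cM(\infty,\infty,r,\infty)$ with $r<1$ contains the setting of \cite{FGH}. Their smoothness assumptions can therefore be deleted, as can the lower bound on $\sigma$, and no bound has to be known. Rough volatilities of any Hurst index, with any form of leverage, are covered.
\item If $X$ is continuous and $\osig$ is bounded away from zero, it suffices that $\int_0^T(\sigma_t^4+\osig_t^4+|b_t|^{4/3})dt<\infty$. If either $4$ or $4/3$ is lowered, even the rate $\Delta_n^{1/2}$ is lost.
\item If $b,\sigma,\osig$ have bounded paths and $r<1$, then $\osig$ may touch zero: it suffices that $\int_0^T\osig_t^{-2}dt<\infty$. The exponent $2$ cannot be lowered.
\end{enumerate}

Our estimator is a weighted least squares estimator, like that of \cite{LTT}. It uses Mancini's truncation \cite{Man}, weights computed on the preceding block as in the test of Rei{\ss}, Todorov and Tauchen \cite{RTT}, and Le Cam's discretisation of a pilot estimator (see \cite[Section 5.7]{vdV} and \cite{FGH}). Unweighted realised variances of continuous processes are known to satisfy a central limit theorem when $p=4$ and $q=2$ \cite[Theorem 5.4.2]{JP}. The difficulty here is that the optimal weights are unbounded, while the errors they multiply may vanish arbitrarily slowly. We overcome it by using the orthogonality of the two factors to control the truncation bias by an observable quantity.

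For the converse, the idea of confusing jumps with volatility goes back to Jacod and Rei{\ss} \cite{JRe}. In our problem, both competing models must in addition keep an exactly constant slope. We achieve this with a staircase of martingales that move along one axis at a time, inspired by the bi-martingales of Aumann and Hart \cite{AH} and the laminates of Conti, Faraco and Maggi \cite{CFM}. It is realised through the embedding of Bass \cite{Bass}.

Section~\ref{sec:results} defines the estimator and states the theorems. They are proved in Section~\ref{sec:proofs}, apart from two lemmas treated in the Appendix.

\section{Construction of the estimators and convergence results}\label{sec:results}

\subsection{Rate-optimal estimation of $\vartheta$}

\subsubsection*{Reduction to a regression}
Let $\tau=T_2-T_1$ and $\beta=(e^{\vartheta\tau}-1)^{-1}$, so that $\vartheta=\tau^{-1}\log(1+1/\beta)$. For $x\in\R^2$ put
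\[
y(x)=x^1-x^2,\qquad z(x)=x^2-\beta\,y(x).
\]
If $M$ denotes the Brownian part of $X$, then $y(M)=\int\alpha\,dB$ and $z(M)=\int\osig\,d\oB$, where $\alpha_t=(e^{-\vartheta T_1}-e^{-\vartheta T_2})e^{\vartheta t}\sigma_t$. With $a=\alpha^2$ and $v=\osig^2$, we have
\[
\Vopt=\frac{1}{\tau^2\beta^2(1+\beta)^2\,I},\qquad I=\int_0^T\frac{a_t}{v_t}\,dt,
\]
where $1/\infty=0$. By the delta method, \eqref{eff} amounts to estimating $\beta$ with asymptotic variance $1/I$.

\subsubsection*{Construction of an estimator}
Assume \eqref{R} and fix a finite $\nu$ such that
\[
\max\{q/(q-1),\,3+1/(1-r)\}\le\nu\le p .
\]
This is the only input of the procedure. When $r=0$ and $q\ge4/3$, one may take $\nu=4$. Write $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ and set
\[
K=\Delta_n^{-1/(2\nu-4)},\qquad e_i=\Delta_n^{-1/2}\Delta_i^nX,\qquad \xi_i=e_i\ind{|e_i|\le K},\qquad y_i=y(\xi_i).
\]
Let $x_i$ be the second coordinate of $\xi_i$. The pilot estimator and its residuals are
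\[
\widehat\beta_n=\Delta_n^{1/4}\Big\lfloor\Delta_n^{-1/4}\frac{\sum_i x_iy_i}{\sum_i y_i^2}\Big\rfloor,\qquad \widehat z_i=x_i-\widehat\beta_ny_i .
\]
We record the large increments seen before step $i$ through
\[
\Gamma_i=\frac1{\log n}+\Delta_n\sum_{j<i}|\xi_j|^\nu\ind{|\xi_j|>\log n},\qquad \eta_i=\min(\Gamma_i^{1/\nu},1/2),\qquad K_i=\eta_iK .
\]
Split $\{1,\dots,n\}$ into consecutive blocks of $k_n=\lceil n^{2/3}\rceil$ indices. Put $w_i=0$ on the first block, and on the last one if it is incomplete. For $i$ in any other block $\mathcal B$, let $\widehat a_i$ and $\widehat v_i$ be the means of $y_j^2$ and $\widehat z_j^{\,2}$ over the preceding block, and put
\begin{equation}\label{weights}
w_i=\frac1{\widehat v_i+\eta_i^{1/\nu}}\;\mathbf 1\Big\{\sum_{j\in\mathcal B,\,j<i}y_j^2\,\widehat z_j^{\,2}\le k_n\widehat v_i(\widehat a_i+\widehat v_i)\Big\}.
\end{equation}
The indicator abandons a block as soon as it proves noisier than forecast. Finally, for $N\in[1,\infty]$ and $\cI_n=\{i:|e_i|\le K_i\}$, define
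\[
\widetilde\beta_{n,N}=\frac{\sum_{i\in\cI_n}(w_i\wedge N)x_iy_i}{\sum_{i\in\cI_n}(w_i\wedge N)y_i^2},\qquad
\widetilde\vartheta_{n,N}=\frac1\tau\log\big(1+1/\widetilde\beta_{n,N}\big).
\]
Any expression that is undefined is set equal to $1$.

\subsubsection*{Convergence result}

\begin{thm}\label{thm:rate}
Suppose that Assumption \ref{ass} and \eqref{R} hold, and let $N<\infty$. Then $\Delta_n^{-1/2}(\widetilde\vartheta_{n,N}-\vartheta)\to\cN(0,V_N)$ stably in law, where
\[
V_N=\frac1{\tau^2\beta^2(1+\beta)^2}\,\frac{\int_0^T(N\wedge v_t^{-1})^2a_tv_t\,dt}{\big(\int_0^T(N\wedge v_t^{-1})a_t\,dt\big)^2}.
\]
Moreover, $V_N\to\Vopt$ almost surely as $N\to\infty$.
\end{thm}

\subsection{Efficient estimation of $\vartheta$}

Under \eqref{E}, the cap on the weights can be removed.

\begin{thm}\label{thm:eff}
Suppose that Assumption \ref{ass}, \eqref{R} and \eqref{E} hold. Then
\[
\Delta_n^{-1/2}(\widetilde\vartheta_{n,\infty}-\vartheta)\to\cN(0,\Vopt)
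\]
stably in law, and $\Delta_n\sum_{i\in\cI_n}w_iy_i^2\to I\in(0,\infty)$ in probability.
\end{thm}

The second assertion gives a consistent estimator of $\Vopt$, and hence confidence intervals.

\subsection{Lower bounds}

\begin{thm}\label{thm:lower}
Let $(\widehat\vartheta_n)$ be any sequence of estimators.
\begin{enumerate}
\item If \eqref{R} fails, there is a model in $\cM(p,q,r,s)$, with $\sigma$ and $\osig$ bounded away from zero, in which $\Delta_n^{-1/2}(\widehat\vartheta_n-\vartheta)$ is not tight. When $r=0$, it can be chosen with $J=0$.
\item If \eqref{R} holds and \eqref{E} fails, there is a model in $\cM(p,q,r,s)$, with $J=0$, deterministic volatilities and $0<\Vopt<\infty$, in which $\Delta_n^{-1/2}(\widehat\vartheta_n-\vartheta)$ does not converge in law to $\cN(0,\Vopt)$.
\end{enumerate}
\end{thm}

\begin{rk}
The models in Theorem \ref{thm:lower} do not depend on $n$. The theorem is therefore an exact converse to the pointwise statements of Theorems \ref{thm:rate} and \ref{thm:eff}.
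\end{rk}

\begin{rk}
Efficiency is meant throughout in the sense of \eqref{eff}. For the interpretation of $\Vopt$ as an information bound we refer to \cite{FGH,LTT}. We do not prove a convolution theorem for general random volatilities.
\end{rk}

\section{Proofs}\label{sec:proofs}

We write $\Delta=\Delta_n$, $t_i=i\Delta$ and $\E_{i-1}=\E[\,\cdot\,|\cF_{t_{i-1}}]$, and we take $n$ large. An array $(u_i)$ is identified with the function equal to $u_i$ on the cell $(t_{i-1},t_i]$. The norm of $L^k[0,T]$ is $\|\cdot\|_k$, and $k'$ is the exponent conjugate to $k$. Convergence in measure refers to $dt\otimes\P$. Constants $C$ do not depend on $n$, $i$ or $N$.

\subsection{Preliminaries: localisation and basic estimates}\label{sec:prelim}

Here we assume \eqref{R}. Replace $\sigma,\osig,b$ by $1,1,0$ once their running norms exceed a given level or, for an infinite exponent, wherever their modulus exceeds it. This leaves $X$ unchanged with probability arbitrarily close to one. For Theorems \ref{thm:rate} and \ref{thm:eff}, we may thus assume that $\|\sigma\|_p+\|\osig\|_p+\|b\|_q\le C$.

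Increasing $r$ if necessary, we also assume that $r=(\nu-4)/(\nu-3)$. Then $\nu\ge4$, $\nu'\le q$ and
\begin{equation}\label{scales}
\Delta^{1/2}=K^{2-\nu},\qquad\Delta^{\nu'/2}=K^{\nu'-\nu},\qquad\Delta^{1-r/2}=K^{r-\nu},\qquad\Delta^{1/2}K^2=\Delta K^\nu\le1 .
\end{equation}
Decompose $e_i=m_i+d_i^b+d_i^J$ into its Brownian, drift and jump parts. Put $P_i=K^{\nu-\nu'}|d_i^b|^{\nu'}$ and $Q_i=K^{\nu-r}|d_i^J|^r$. By \eqref{scales}, Jensen's inequality and the subadditivity of $|x|^r$,
\begin{equation}\label{PQ}
\|P\|_1\le\int_0^T|b_t|^{\nu'}dt,\qquad\|Q\|_1\le\sum_{t\le T}|\delta J_t|^r .
\end{equation}
For $0<\lambda\le1$ and $k\ge\nu'$, we have
\begin{equation}\label{dbound}
(|d_i^b|\wedge\lambda K)^k\le\lambda^{k-\nu'}K^{k-\nu}P_i,\qquad(|d_i^J|\wedge\lambda K)^k\le\lambda^{k-r}K^{k-\nu}Q_i .
\end{equation}

Call a process \emph{simple} if it is bounded, adapted, right-continuous and constant between finitely many deterministic times. For finite $k$, simple processes are dense among the progressive processes in $L^k(dt\otimes\P)$. Let $m'$ be defined like $m$, from simple approximations $\alpha',\osig'$ of $\alpha,\osig$. The Burkholder--Davis--Gundy and Jensen inequalities give $\E\|m\|_k^k\le C$ for finite $k\le p$, and
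\begin{equation}\label{approx}
\E\|m-m'\|_\nu^\nu\le C\,\E\big[\|\alpha-\alpha'\|_\nu^\nu+\|\osig-\osig'\|_\nu^\nu\big].
\end{equation}
Any two arrays satisfy
\begin{equation}\label{tail}
\|u\ind{|u|>L}\|_\nu\le2\|u-u'\|_\nu+2\|u'\ind{|u'|>L/2}\|_\nu .
\end{equation}
Since $m'_i$ has bounded moments of all orders, we deduce that
\begin{equation}\label{UI}
\E\|m\ind{|m|>L_n}\|_\nu^\nu\to0\ \text{ whenever }L_n\to\infty,\qquad\text{and hence}\qquad\Delta\max_i|m_i|^\nu\overset{\P}{\to}0 .
\end{equation}
Let $z_i=z(\xi_i)=x_i-\beta y_i$ and $c_t=d\langle M\rangle_t/dt$. The next lemma is proved in Section~\ref{app1}.

\begin{lem}\label{lem:clt}
Let $u_i^n$ be $\cF_{t_{i-1}}$-measurable and bounded by a constant.
\begin{enumerate}
\item We have $\|\xi-m\|_\nu\to0$ in probability. The function equal on each block to the mean of $y_i^2z_i^2$ over that block converges in measure to $av$.
\item We have $\max_{k\le n}\big|\Delta\sum_{i\le k}u_i^n\xi_i\xi_i^\top-\int_0^{t_k}u^n_tc_t\,dt\big|=O_\P(\Delta^{1/2})$.
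\item If $u^n\to u$ in measure, then $\Delta^{1/2}\sum_iu_i^ny_iz_i\to\cN(0,\int_0^Tu_t^2a_tv_t\,dt)$ stably in law.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{thm:rate}}

\step{1} By Lemma \ref{lem:clt}\,(2), $\sum x_iy_i/\sum y_i^2=\beta+O_\P(\Delta^{1/2})$. With probability tending to one, $\widehat\beta_n$ is therefore one of the two deterministic numbers $\beta_n^\pm=\Delta^{1/4}\lfloor\Delta^{-1/4}\beta\pm1/2\rfloor$. Until the end of Step 4, we replace $\widehat\beta_n$ by either of them. Then $w_i$ is $\cF_{t_{i-1}}$-measurable and $|\widehat z_i-z_i|\le2\Delta^{1/4}|y_i|$.

\step{2} Lemma \ref{lem:clt}\,(1), \eqref{tail} and \eqref{UI} show that $\Gamma_{n+1}\to0$ in probability. Let $\gamma_i=(\Gamma_{i+1}-\Gamma_i)/\Gamma_i$. For $0<\kappa\le1$, we have $\min(\gamma,\gamma^\kappa)\le C((1+\gamma)^\kappa-1)$, so by telescoping
\begin{equation}\label{tele}
\sum_i\Gamma_i^\kappa\min(\gamma_i,1)\le\sum_i\Gamma_i^\kappa\min(\gamma_i,\gamma_i^\kappa)\le C\,\Gamma_{n+1}^\kappa\overset{\P}{\to}0 .
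\end{equation}
With probability tending to one, $\eta_i^\nu=\Gamma_i$ and $K_i>\log n$ for all $i$. In that case $|\xi_i|>K_i$ implies $\Delta|\xi_i|^\nu=\gamma_i\eta_i^\nu$. Using $|\xi_i|^2\le K_i^{2-\nu}|\xi_i|^\nu$ on the one hand and $\Delta^{1/2}\le\Delta^{2/\nu}$ on the other, we get
\begin{equation}\label{visible}
\Delta^{1/2}|\xi_i|^2\ind{|\xi_i|>K_i}\le\eta_i^2\min(\gamma_i,\gamma_i^{2/\nu}).
\end{equation}
By \eqref{tele}, $\Delta^{1/2}\sum_{i\notin\cI_n}|\xi_i|^2\to0$ in probability. For bounded weights, the restriction to $\cI_n$ can thus be ignored.

\step{3} For $f\in L^1[0,T]$, let $\Av f$ be equal on each block to the mean of $f$ over the preceding block, and to zero on the first block and on an incomplete one. The operator $\Av$ is a contraction of every $L^k$, $k\ge1$. By density of continuous functions, $\Av f\to f$ in $L^1$.

A complete block has duration of order $n^{-1/3}$, so $\Av a\le Cn^{1/3}$. Lemma \ref{lem:clt}\,(2) and Step 1 then give
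\begin{equation}\label{spot}
\sup\big(|\widehat a-\Av a|+|\widehat v-\Av v|\big)=O_\P(n^{-1/6}),
\end{equation}
the supremum being over the blocks where \eqref{weights} applies. Hence $\widehat a\to a$ and $\widehat v\to v$ in measure.

Next, $\|y^2\widehat z^{\,2}-y^2z^2\|_1\le C\Delta^{1/4}\|\xi\|_4^4\to0$ in probability, so the block means of $y_i^2\widehat z_i^{\,2}$ converge in measure to $av$. Since $av<v(a+v)$ almost everywhere, the indicator in \eqref{weights} tends to $1$ in measure. It follows that $w\to1/v$ in measure.

\step{4} By Lemma \ref{lem:clt} and the previous steps,
\begin{equation}\label{capped}
\begin{split}
\Delta^{1/2}\sum_{i\in\cI_n}(w_i\wedge N)y_iz_i&\to\cN\Big(0,\int_0^T(N\wedge v^{-1})^2av\,dt\Big)\quad\text{stably},\\
\Delta\sum_{i\in\cI_n}(w_i\wedge N)y_i^2&\overset{\P}{\to}\int_0^T(N\wedge v^{-1})a\,dt>0 .
\end{split}
\end{equation}
The capped weights built from $\beta_n^+$ and $\beta_n^-$ have the same limit in measure. By Lemma \ref{lem:clt}\,(3) with $u=0$, the two versions of the first sum differ by $o_\P(1)$. So \eqref{capped} also holds with the actual pilot $\widehat\beta_n$.

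The ratio of the two left-hand sides is $\Delta^{-1/2}(\widetilde\beta_{n,N}-\beta)$, and the delta method gives the limit law. The asymptotic variance of this ratio is at least $1/I$, by the Cauchy--Schwarz inequality. It is at most $1/\int(N\wedge v^{-1})a\,dt$, which tends to $1/I$. Thus $V_N\to\Vopt$. \qed

\subsection{Proof of Theorem \ref{thm:eff}}

By \eqref{E}, we have $s\ge2$ and $I<\infty$. Both integrals in \eqref{capped} tend to $I$ as $N\to\infty$. Call a family $Z_{n,N}$ \emph{negligible} if $\lim_N\limsup_n\P(|Z_{n,N}|>\epsilon)=0$ for every $\epsilon>0$. With $g_i=(w_i-N)^+$, it suffices to prove that
\begin{equation}\label{goal}
\Delta\sum_ig_iy_i^2\qquad\text{and}\qquad\Delta^{1/2}\sum_{i\in\cI_n}g_iy_iz_i
\end{equation}
are negligible. We may again replace the pilot by $\beta_n^\pm$. Then $g_i$ is $\cF_{t_{i-1}}$-measurable and $g_i\le\eta_i^{-1/\nu}\le\log n$.

We use three standard consequences of optional stopping (Lenglart's inequalities, see \cite[I.3.30]{JS}). For adapted $\zeta_i\ge0$, the sum $\sum\zeta_i$ is negligible if $\sum\E_{i-1}\zeta_i$ is. The converse holds if $\zeta_i\le C$. A sum of martingale differences is negligible if the sum of their conditional variances is.

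\step{1} \emph{Size of the weights.} By \eqref{spot}, with probability tending to one, $\widehat v+\eta^{1/\nu}\ge\Av v$ and $\widehat a\le\Av a+\eta^{1/\nu}$. Put $U=\Av(v^{-1})$. On this event, Jensen's inequality gives
\begin{equation}\label{wU}
w\le U,\qquad w^2\,\widehat v(\widehat a+\widehat v)\le1+U\Av a,
\end{equation}
and also
\begin{equation}\label{omega}
\|g\|_{s/2}\le\|U\ind{U>N}\|_{s/2}\le2\|(U-N/2)^+\|_{s/2}\le2\|(v^{-1}-N/2)^+\|_{s/2}=:\omega_N .
\end{equation}
Here $\omega_N\to0$ almost surely, including when $s=\infty$. By Lemma \ref{lem:clt}\,(2) applied to $g/\log n$, and since $2/p+2/s\le1$,
\[
\Delta\sum_ig_iy_i^2=\int_0^Tg_ta_t\,dt+o_\P(1)\le C\omega_N+o_\P(1).
\]
This settles the first sum in \eqref{goal}.

\step{2} \emph{Clipping.} Choose $c_0$ such that $|y(x)|\vee|z(x)|\le c_0|x|$. Let $\psi_i$ be the projection of $\R$ onto $[-L_i,L_i]$, where $L_i=2c_0K_i$, and put
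\[
F_i=\psi_i(y(m_i))\,\psi_i(z(m_i)).
\]
We claim that
\begin{equation}\label{bias}
|\E_{i-1}F_i|\le L_i\,\E_{i-1}\big[(|y(m_i)|-L_i)^++(|z(m_i)|-L_i)^+\big]\le CK_i\,\E_{i-1}\big[|m_i|\ind{|m_i|>2K_i}\big].
\end{equation}
Indeed, $y(m_i)$ and $z(m_i)$ are the terminal values of orthogonal continuous martingales $Y,Z$ started from $0$ at time $t_{i-1}$, when $L_i$ is known. By Tanaka's formula, $\psi_i(Y)$ is a martingale plus half the difference of the local times of $Y$ at $-L_i$ and $L_i$. Half the sum of these local times has conditional mean $\E_{i-1}(|Y_{t_i}|-L_i)^+$. The same holds for $Z$. Since $\langle\psi_i(Y),\psi_i(Z)\rangle=0$ and $|\psi_i|\le L_i$, integration by parts gives \eqref{bias}.

Let $d_i=d_i^b+d_i^J$, $\bar d_i=|d_i|\wedge K_i$ and
\[
R_i=\bar d_i^{\,2}+|m_i|\bar d_i+K_i|\xi_i|\ind{|\xi_i|>K_i}+K_i|m_i|\ind{|m_i|>K/2}.
\]
Then
\begin{equation}\label{Rbound}
\big|y_iz_i\ind{i\in\cI_n}-F_i\big|+K_i|m_i|\ind{|m_i|>2K_i}\le CR_i .
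\end{equation}
To see this, consider three cases.
\begin{itemize}
\item If $|d_i|>K_i$, the left side is at most $CK_i^2+K_i|m_i|$, and $K_i=\bar d_i$.
\item If $|d_i|\le K_i$ and $|e_i|\le K_i$, then $|m_i|\le2K_i$. Nothing is truncated or clipped, and the left side is at most $C(\bar d_i^{\,2}+|m_i|\bar d_i)$.
\item If $|d_i|\le K_i<|e_i|$, the left side is at most $CK_i|m_i|$. Either $|e_i|\le K$, and then $|m_i|\le2|e_i|=2|\xi_i|$, or $|m_i|>K-K_i\ge K/2$.
\end{itemize}

\step{3} \emph{The sum $\Delta^{1/2}\sum g_iR_i$ is negligible.} We treat the four terms of $R_i$ in turn. Let $\eta_*=\max_i\eta_i$, which tends to $0$ in probability. By \eqref{dbound} with $k=2$, and since $2-\nu'-1/\nu>0$,
\[
\Delta^{1/2}\sum_ig_i\bar d_i^{\,2}\le2\eta_*^{2-\nu'-1/\nu}(\|P\|_1+\|Q\|_1)\overset{\P}{\to}0 .
\]
For the second term, use $\bar d_i\le|d_i^b|+|d_i^J|\wedge K_i$. By \eqref{dbound} with $k=\nu'$, we have $(g_i(|d_i^J|\wedge K_i))^{\nu'}\le\eta_i^{1-r}\Delta^{\nu'/2}Q_i$. H\"older's inequality yields
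\[
\Delta^{1/2}\sum_ig_i|m_i|\bar d_i\le\|gm\|_{q'}\|b\|_q+\eta_*^{(1-r)/\nu'}\|m\|_\nu\|Q\|_1^{1/\nu'} .
\]
The last product tends to $0$ in probability. If $p<\infty$, the second part of \eqref{E} gives $\|gm\|_{q'}\le C\|g\|_{s/2}\|m\|_p$, which is negligible by \eqref{omega}. If $p=\infty$, then $q'$ is finite, $q'\le s/2$ and $\E_{i-1}|m_i|^{q'}\le C$. The compensator of $\|gm\|_{q'}^{q'}$ is then at most $C\|g\|_{s/2}^{q'}$, and the conclusion is the same.

For the third term, \eqref{visible} and $\Delta^{1/2}K^2\le1$ give
\[
\Delta^{1/2}g_iK_i|\xi_i|\ind{|\xi_i|>K_i}\le\eta_i^{1-1/\nu}\min(\gamma_i,1),
\]
and \eqref{tele} applies. For the fourth, $g_iK_i\le K$ and \eqref{UI} give
\begin{equation}\label{fourth}
\E\Big[\Delta^{1/2}\sum_ig_iK_i|m_i|\ind{|m_i|>K/2}\Big]\le C\,\E\|m\ind{|m|>K/2}\|_\nu^\nu\to0 .
\end{equation}

\step{4} \emph{The sum $\Delta\sum_{i\in\cI_n}g_i^2y_i^2z_i^2$ is negligible.} We have $z_i^2\le2\widehat z_i^{\,2}+8\Delta^{1/2}y_i^2$ and $\Delta^{1/2}(\log n)^2\|\xi\|_4^4\to0$ in probability, so we may replace $z_i$ by $\widehat z_i$.

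In each block, the indices with $w_i\ne0$ form an initial segment, on which $w_i$ is constant. Set aside the last index of each segment. By \eqref{weights}, \eqref{wU} and \eqref{omega}, the other indices contribute at most
\[
\int_0^T(1+U\Av a)\ind{U>N}\,dt\le C\omega_N .
\]
At most $n/k_n$ indices were set aside. Those with $|\xi_i|\le\log n$ contribute at most $C(\log n)^6/k_n$. If $\log n<|\xi_i|\le K_i$, then $\gamma_i\le\Delta K^\nu\le1$ and
\[
\Delta g_i^2|\xi_i|^4\le\eta_i^{-2/\nu}\Delta|\xi_i|^\nu=\Gamma_i^{1-2/\nu^2}\gamma_i
\]
on the event where $\eta_i^\nu=\Gamma_i$ for all $i$. The sum of these terms tends to $0$ by \eqref{tele}.

\step{5} \emph{Conclusion.} Let $\chi_i=\Delta^{1/2}g_iF_i$. By \eqref{Rbound} and Step 3, it remains to show that $\sum\chi_i$ is negligible.

We have $|\chi_i|\le C$ by \eqref{scales}, and $\sum\chi_i^2$ is negligible by \eqref{Rbound} and Steps 3 and 4. Therefore $\sum\E_{i-1}\chi_i^2$ is negligible, and so is $\sum(\chi_i-\E_{i-1}\chi_i)$.

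The variables $\zeta_i=\Delta^{1/2}g_iK_i|m_i|\ind{2K_i<|m_i|\le K/2}$ are bounded by $1$, and their sum is negligible by \eqref{Rbound} and Step 3. Hence $\sum\E_{i-1}\zeta_i$ is negligible. Together with \eqref{bias} and \eqref{fourth}, this shows that $\sum|\E_{i-1}\chi_i|$ is negligible. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

From now on $X_0=0$, and $\widehat\beta_n=(e^{\tau\widehat\vartheta_n}-1)^{-1}$ denotes the given estimator. By the delta method, it suffices to argue on $\beta$. We specify models through $(a,v)$, which is legitimate because $|\sigma|/\sqrt a$ is deterministic and bounded above and below.

\subsubsection*{Proof of Theorem \ref{thm:lower} (1)}

For $\rho_k\in[0,1)$, let $f_k$ be the density of $\cN\big(0,4^k\big(\begin{smallmatrix}1&\rho_k\\\rho_k&1\end{smallmatrix}\big)\big)$. The next lemma, proved in Section~\ref{app2}, says that orthogonal martingales can imitate a mixture of correlated Gaussian laws, up to a rare correction $\zeta$.

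\begin{lem}\label{lem:mimic}
There is $\rho_*>0$ with the following property. Let $L\ge2$ be an integer and $0<\rho\le\rho_*/L$. In each of the two cases below, there is a probability vector $(\pi_k)_{0\le k\le L}$ such that, for all $\rho_0,\dots,\rho_L\in[0,\rho]$, the mixture $\sum\pi_kf_k$ is the law of
\[
\int_0^1H_t\,dW_t+\zeta .
\]
Here $W$ is a planar Brownian motion, $\zeta$ is a function of an independent uniform variable available at time $0$, and $H$ is a predictable diagonal matrix with $|H|\le C2^L$. Both $H$ and $\zeta$ depend measurably on $(\rho_k)$.
\begin{enumerate}
\item[(i)] For finite $p\ge2$ and $0\le t\le2$,
\[
\sum_k\pi_k2^{kp}+\E\int_0^1|H_u|^pdu\le C_p\big(1+\rho L2^{(p-2)L}\big),\qquad\E|\zeta|^t\le C\rho\,2^{(t-2)L}.
\]
\item[(ii)] With $L=2$, we have $\E|\zeta|\le C\rho\,(\log(1/\rho))^{-1/4}$.
\end{enumerate}
\end{lem}

\step{1} \emph{Configurations.} Take independent planar Brownian motions $W^0,W^1,\dots$ and an independent countable family of auxiliary uniform variables. Let $A_\beta=\big(\begin{smallmatrix}1&0\\\beta&1\end{smallmatrix}\big)$. A \emph{configuration} is a model
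\begin{equation}\label{config}
(X^1-X^2,X^2)^\top=A_\beta S+D,\qquad S=W^0+\sum_{1\le l<j}\int H^l\,dW^l,
\end{equation}
with the following properties.
\begin{itemize}
\item The process $D$ is adapted, and is the sum of a drift term and a finite number of jumps.
\item The $H^l$ are bounded, predictable and diagonal, and are constant on the cells of a regular grid with $n_0$ cells.
\item The $H^l$ and $D$ are measurable for the $\sigma$-field $\cG$ generated by finitely many auxiliary variables and by the values of $W^1,\dots,W^{j-1}$ on this grid.
\end{itemize}
By L\'evy's characterisation, \eqref{config} is of the form \eqref{model}, with $a=1+\sum_l(H^l_{11})^2$ and $v=1+\sum_l(H^l_{22})^2$.

A \emph{$\delta$-extension} of a configuration increases $\beta$ by at most $\delta$, adds $\int H^jdW^j$ to $S$, and adds a drift and jumps to $D$. We require that the norms of $H^j$ in $L^p(dt\otimes\P)$ and of the new drift in $L^q(dt\otimes\P)$ be at most $\delta$, as well as the expected sum of the $r$-th powers of the new jumps.

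For fixed $n$, the vector of observed increments is the sum of a nondegenerate Gaussian vector, coming from $A_\beta W^0$, and an independent vector. Its law therefore converges in total variation whenever $\beta$ converges and the second vector converges in probability. We call this the \emph{continuity property}.

We shall prove the following claim. \emph{For every configuration \eqref{config} and every $\delta>0$, there are $n\ge1/\delta$ and a $\delta$-extension which is again a configuration and in which}
\begin{equation}\label{claim}
\P\big(|\widehat\beta_n-\beta|\ge j\Delta_n^{1/2}\big)\ge1/3 .
\end{equation}

\step{2} \emph{Two extensions.} Fix $\lambda>0$, and let $n\to\infty$ through multiples of $n_0$. Let $a_i,v_i$ be the values of $a,v$ on the $i$-th sampling cell. Put
\[
\epsilon=2j\Delta^{1/2},\qquad\rho_{k,i}=\epsilon(1+a_i\lambda^{-2}4^{-k}),\qquad\rho=\epsilon(1+a_{\max}\lambda^{-2}),
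\]
where $a_{\max}$ is a deterministic bound for $a$. Thus $\rho$ is of order $\Delta^{1/2}$.

The first extension keeps $\beta$. On the $i$-th cell, apply Lemma \ref{lem:mimic} to $(\rho_{k,i})_k$, with the rescaled increments of $W^j$ and a new auxiliary variable. Let $H^j$ be $\lambda H$, run at speed $1/\Delta$. Add $\lambda\Delta^{1/2}A_\beta\zeta$ to the increment of $D$ over the cell, either as a constant drift or as a jump at an independent uniform time.

The second extension replaces $\beta$ by $\beta+\epsilon$ and keeps $D$. Draw independent labels $k_i$ with law $\pi$. On the $i$-th cell, with $k=k_i$, put
\[
H^j=\diag\Big(\lambda2^k,\ \sqrt{\lambda^24^k-\epsilon^2(a_i+\lambda^24^k)}\Big).
\]

In the first extension, using jumps gives an expected sum of $r$-th powers of order $\Delta^{r/2-1}\E|\zeta|^r$. Using a drift gives an expected integral of the $q$-th power of order $\Delta^{-q/2}\E|\zeta|^q$. Since \eqref{R} fails, one of the following choices makes the relevant quantity tend to $0$.
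\begin{itemize}
\item If $r=1$ or $q=1$, use case (ii), with jumps or a drift respectively.
\item If $r<1$ and $p<3+1/(1-r)$, there is $\kappa>0$ with $\kappa(p-2)<1/2$ and $\kappa(2-r)>(1-r)/2$. Use case (i) with $2^L\asymp\Delta^{-\kappa}$, and jumps.
\item If $q>1$ and $p<q/(q-1)$, then $q<2$, and there is $\kappa>0$ with $\kappa(p-2)<1/2$ and $\kappa(2-q)>(q-1)/2$. Use case (i) with $2^L\asymp\Delta^{-\kappa}$, and a drift.
\end{itemize}
In all cases and for both extensions, the norm of $H^j$ in $L^p(dt\otimes\P)$ is eventually at most $C\lambda$, where $C$ depends only on $p$ and $T$. Taking $\lambda=\delta/C$ and $n$ large, we obtain two $\delta$-extensions. When $r=0$, the probability of adding any jump tends to $0$, so the jumps may be omitted without affecting what follows.

\step{3} \emph{The two extensions are asymptotically indistinguishable.} Condition on $\cG$. From each observed increment, subtract that of the old $D$, then multiply by $\Delta^{-1/2}A_\beta^{-1}$. This is the same bijection of $\R^{2n}$ under both extensions.

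Given $\cG$, the processes $W^1,\dots,W^{j-1}$ are Brownian bridges on the $n_0$ coarse cells. The vector $\Delta^{-1/2}(\Delta_i^nS)_i$ of the old configuration is therefore Gaussian, with some mean $\mu$ and with covariance
\[
\bigoplus_i\diag(a_i,v_i)-\Pi\ \ge\ \mathrm{Id}.
\]
On each coarse cell and in each coordinate, $\Pi$ is $a-1$ or $v-1$ times the orthogonal projection onto constant vectors. Neither $|\mu|$ nor the Hilbert--Schmidt norm $\|\Pi\|_{\mathrm{HS}}$ depends on $n$.

Let $\mathbf A=\bigoplus_iA_\epsilon$ and
\[
\Sigma=\bigoplus_i\begin{pmatrix}a_i+\lambda^24^{k_i}&\epsilon(a_i+\lambda^24^{k_i})\\\epsilon(a_i+\lambda^24^{k_i})&v_i+\lambda^24^{k_i}\end{pmatrix}.
\]
By Lemma \ref{lem:mimic}, the transformed data of the first extension follow the mixture of the laws $\cN(\mu,\Sigma-\Pi)$ over $(k_i)\sim\pi^{\otimes n}$. By direct computation, those of the second follow the same mixture of the laws $\cN(\mathbf A\mu,\Sigma-\mathbf A\Pi\mathbf A^\top)$.

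We have $\Sigma-\Pi\ge\mathrm{Id}$, and $\mathbf A-\mathrm{Id}$ has operator norm $\epsilon$. By Pinsker's inequality, the total variation distance between these two Gaussian laws is at most $C\epsilon(|\mu|+\|\Pi\|_{\mathrm{HS}})$. By dominated convergence, the distance between the two unconditional laws of the data tends to $0$.

The events $\{|\widehat\beta_n-\beta|<\epsilon/2\}$ and $\{|\widehat\beta_n-\beta-\epsilon|<\epsilon/2\}$ are disjoint. For large $n$, one of the two extensions thus satisfies \eqref{claim} with $2/5$ in place of $1/3$.

The second extension is a configuration. If we need the first, fix $n$ and refine the sampling grid dyadically. On each new cell, replace $H^j$ by its mean over the preceding cell (zero on the first). Then take its conditional expectation given the auxiliary variables on which $H^j$ depends and the past grid values of $W^1,\dots,W^j$. These operations do not increase $L^p$ norms, and the result converges to $H^j$ in $L^2(dt\otimes\P)$ as the mesh tends to $0$. By the continuity property, we obtain a configuration satisfying \eqref{claim}.

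\step{4} \emph{Iteration.} Start from $\beta=1$, $S=W^0$ and $D=0$. Apply the claim successively with $\delta_j\le2^{-j}$, which produces sample sizes $n_j\to\infty$. The parameters, stochastic integrals, drifts and jumps converge. They define a model in $\cM(p,q,r,s)$ with $a,v\ge1$.

By the continuity property, the $\delta_j$ can be chosen to decrease so fast that all the stages after the $j$-th change the law of the sample of size $n_j$ by at most $1/12$ in total variation, and change $\beta$ by at most $\Delta_{n_j}^{1/2}$. In the limit model,
\[
\P\big(|\widehat\beta_{n_j}-\beta|\ge(j-1)\Delta_{n_j}^{1/2}\big)\ge1/4\qquad\text{for all }j,
\]
which rules out tightness. \qed

\subsubsection*{Proof of Theorem \ref{thm:lower} (2)}

\step{1} Consider the models
\[
X^1-X^2=Y=\int\sqrt a\,dB,\qquad X^2=\beta Y+\int\sqrt v\,d\oB+\int\mu\,dt,
\]
where $a,v$ are deterministic, $0<I<\infty$, and $\mu$ is adapted to $B$. Suppose that $\Delta^{-1/2}(\widehat\beta_n-\beta)\to\cN(0,1/I)$ in every such model of $\cM(p,q,r,s)$. Take $\beta$ uniform on $[1,2]$ and independent of $(B,\oB)$, and let $G$ be an independent standard normal variable. By dominated convergence,
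\begin{equation}\label{cover}
\mathsf p_n:=\P\big(|\widehat\beta_n-\beta|\le\Delta^{1/2}\big)\to\P(|G|\le\sqrt I)\in(0,1).
\end{equation}

We start from $a=v=1$ and $\mu=0$, and let $n$ run through powers of $2$. At stage $j$, we modify the coefficients on an interval $\Lambda_j=(l_j,2l_j]$, where $l_j\le\min(1,T/4)$ and $T/l_j$ is a power of $2$. We also select $n_j$ so large that $\Lambda_j$ is a union of sampling cells. Steps 2 and 3 show that, for every sufficiently small $l_j$, this can be done so that
\begin{equation}\label{budget}
\|\sqrt a\|_{L^p(\Lambda_j)},\ \|\sqrt v\|_{L^p(\Lambda_j)},\ \|\mu\|_{L^q(\Lambda_j)},\ \|1/\sqrt v\|_{L^s(\Lambda_j)}\ \le\ 2^{-j},\qquad\int_{\Lambda_j}\frac av\,dt\le2j4^{-j},
\end{equation}
and so that $\mathsf p_{n_j}$, computed at stage $j$, tends to $0$ or to $1$. On $\Lambda_j$, the functions $a,v$ will be step functions, and $\mu$ will be bounded and depend only on the increments of $B$ in $\Lambda_j$.

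This is enough. By \eqref{budget}, the final model is in $\cM(p,q,r,s)$ and has $0<I<\infty$. Take $l_{j+1}\le\Delta_{n_j}/4$. In the sample of size $n_j$, the later stages then affect only the first increment, through the increment over $[0,2l_{j+1}]$. The latter tends to $0$ in probability with $l_{j+1}$, uniformly under \eqref{budget}, because $p>2$ and $q>1$. The second half of the first cell adds an independent nondegenerate Gaussian vector. So for $l_{j+1}$ small enough, all later stages together change $\mathsf p_{n_j}$ by at most $1/j$. The final model then contradicts \eqref{cover}.

\step{2} \emph{The case $1/p+1/s>1/2$.} Write $l=l_j$ and $\lambda=4^{-j}$. First put $a=a_0:=\lambda^2l^{-2/p}$ and $v=v_0:=la_0/j$ on $\Lambda_j$. Then $I\ge j$, so by \eqref{cover} we can choose $n_j$ with $\mathsf p_{n_j}\ge\P(|G|\le\sqrt j)-1/j$.

Now, in each sampling cell of $\Lambda_j$, put $(a,v)=(a_0/\lambda,\,v_0/(2\lambda))$ on the initial fraction $\lambda$, and $(a,v)=(0,\,v_0/(2-2\lambda))$ on the rest. The integrals of $a$ and $v$ over the cells are unchanged, and so is $\mathsf p_{n_j}$.

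We now have $\int_{\Lambda_j}(a/v)\,dt=2j\lambda$. Moreover $a,v\le\lambda l^{-2/p}$ on $\Lambda_j$, and
\[
\|1/\sqrt v\|_{L^s(\Lambda_j)}\le\sqrt{2j}\,\lambda^{-1}l^{1/s+1/p-1/2}.
\]
Hence \eqref{budget} holds for small $l$, and $\mathsf p_{n_j}\to1$.

\step{3} \emph{The case $1/p+1/s\le1/2$ and $1/p+1/q+2/s>1$.} Here $s<\infty$, by \eqref{R}. Write $l=l_j$ and $\lambda=2^{-j}$. First put $a=a_0$, $v=v_0$ and $\mu=0$ on $\Lambda_j$, where
\[
\sqrt{a_0}=\lambda l^{-1/p},\qquad\sqrt{v_0}=\lambda^{-1}l^{1/s}.
\]
With $V_i=\int_{t_{i-1}}^{t_i}v_t\,dt$, define
\[
I_n=\Delta\sum_i\frac{(\Delta_i^nY)^2}{V_i},\qquad\beta_n^*=\frac\Delta{I_n}\sum_i\frac{\Delta_i^nY}{V_i}\Big(\Delta_i^nX^2-\int_{t_{i-1}}^{t_i}\mu_t\,dt\Big).
\]
Then $I_n\to I$ and $\beta_n^*\to\beta$ in probability. Given $B$ and the data, the law of $\beta$ is $\cN(\beta_n^*,\Delta/I_n)$ conditioned on $[1,2]$, and this conditioning has a vanishing effect. Therefore
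\[
\mathsf p_n=\P\big(|\Delta^{-1/2}(\widehat\beta_n-\beta_n^*)+I^{-1/2}G|\le1\big)+o(1).
\]
As $\P(|x+I^{-1/2}G|\le1)$ is strictly decreasing in $|x|$, \eqref{cover} forces
\begin{equation}\label{linear}
\Delta^{-1/2}(\widehat\beta_n-\beta_n^*)\overset{\P}{\to}0 .
\end{equation}

Let $\mu_0=\lambda l^{-1/q}$. On the second half of each sampling cell of $\Lambda_j$, add the drift
\[
\mu_0\operatorname{sign}(B_{t_{i-1}+\Delta/2}-B_{t_{i-1}}).
\]
Then \eqref{budget} holds for small $l$. By Girsanov's theorem, the new law of $(\beta,B,X)$ has a density with respect to the old one, whose second moment is at most $\exp(l\mu_0^2/v_0)$ for all $n$. Hence \eqref{linear} persists, with $\beta_n^*$ still defined through the old drift.

By the law of large numbers, the new drift shifts $\Delta^{-1/2}(\beta_n^*-\beta)$ by $\mathsf m/I+o_\P(1)$, where
\[
\mathsf m=\frac{l\mu_0\sqrt{a_0}}{2\sqrt\pi\,v_0}=\frac{\lambda^4}{2\sqrt\pi}\,l^{1-1/p-1/q-2/s}.
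\]
So $\mathsf p_n\to\P(|\mathsf m/I+I^{-1/2}G|\le1)$ along these perturbed models. As $l\to0$, we have $\mathsf m\to\infty$, while $T/2\le I\le T+1$. Taking $l$ small and then $n_j$ large, we obtain $\mathsf p_{n_j}\le1/j$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:clt}}\label{app1}

\step{1} We first prove the assertions with $m$ in place of $\xi$. The expression in (2) is then the maximum of a martingale. Its second moment is at most $C\Delta\,\E[\|m\|_4^4+\|c\|_2^2]\le C\Delta$, by Doob's inequality.

Let $m'$ be as in \eqref{approx}. For all but a bounded number of indices,
\[
y(m_i')z(m_i')=\alpha'_{t_{i-1}}\osig'_{t_{i-1}}\Delta^{-1}\Delta_i^nB\,\Delta_i^n\oB .
\]
By the law of large numbers, the block means of the squares of these variables converge in measure to $(\alpha'\osig')^2$. Block averaging is a contraction of $L^1$, so \eqref{approx} and $\nu\ge4$ give the second assertion of (1).

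For (3), let $\zeta_i=u_i^n\alpha'_{t_{i-1}}\osig'_{t_{i-1}}\Delta^{-1/2}\Delta_i^nB\,\Delta_i^n\oB$. Then
\[
\E_{i-1}\zeta_i=0,\qquad\sum_{t_i\le t}\E_{i-1}\zeta_i^2\overset{\P}{\to}\int_0^t(u\alpha'\osig')^2,\qquad\sum_i\E\zeta_i^4\to0 .
\]
Moreover $\E_{i-1}[\zeta_i\Delta_i^nZ]=0$ for $Z=B$ and $Z=\oB$, by symmetry. The same holds for every bounded martingale $Z$ orthogonal to both, because $\zeta_i$ is a stochastic integral against $(B,\oB)$. These are the hypotheses of \cite[Theorem IX.7.28]{JS}, which gives $\sum\zeta_i\to\cN(0,\int_0^T(u\alpha'\osig')^2dt)$ stably.

Finally, $\Delta^{1/2}\sum u_i^n\big(y(m_i)z(m_i)-y(m_i')z(m_i')\big)$ is a sum of martingale differences. By \eqref{approx} and the Cauchy--Schwarz inequality, its $L^2$ norm tends to $0$, uniformly in $n$, as $(\alpha',\osig')\to(\alpha,\osig)$. The limit variances converge in $L^1$. This proves (3) for $m$.

\step{2} It remains to show that
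\begin{equation}\label{transfer}
\|\xi-m\|_\nu\overset{\P}{\to}0,\qquad\max_{k\le n}\Big|\Delta^{1/2}\sum_{i\le k}u_i^n(\xi_i\xi_i^\top-m_im_i^\top)\Big|\overset{\P}{\to}0 .
\end{equation}
Choose a simple process $b'$ and $\epsilon>0$. The variable
\[
\mathcal E=\int_0^T|b_t-b_t'|^{\nu'}dt+\sum_{t\le T}|\delta J_t|^r\ind{|\delta J_t|\le\epsilon}
\]
can be made arbitrarily small in probability. Put $\widetilde m_i=m_i+d_i^{b'}$. We have $d_i^{b'}=O(\Delta^{1/2})$ uniformly, and $d_i^{b'}=\Delta^{1/2}b'_{t_{i-1}}$ for all but a bounded number of indices. The martingale $\Delta\sum_{i\le k}u_i^nm_i(b'_{t_{i-1}})^\top$ is uniformly $O_\P(\Delta^{1/2})$. We may therefore replace $m$ by $\widetilde m$ in \eqref{transfer}, and \eqref{UI} holds for $\widetilde m$ too.

Only finitely many cells contain a jump larger than $\epsilon$. On these cells $\xi_i=0$ for large $n$, because $\Delta^{1/2}K\to0$. Their contribution vanishes by the second part of \eqref{UI}, since $\nu\ge4$.

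On the other cells, put $\bar d_i=|e_i-\widetilde m_i|\wedge K$, and put $\bar d_i=0$ on the exceptional ones. Applying \eqref{PQ} and \eqref{dbound} to $b-b'$ and to the small jumps, we get $\|\bar d\|_k^k\le CK^{k-\nu}\mathcal E$ for $k\in\{\nu',2,\nu\}$. Distinguishing whether $|\widetilde m_i|$ and $\bar d_i$ exceed $K/2$, we find on these cells that
\begin{align*}
|\xi_i-\widetilde m_i|&\le C\big(|\widetilde m_i|\ind{|\widetilde m_i|>K/2}+\bar d_i\big),\\
|\xi_i\xi_i^\top-\widetilde m_i\widetilde m_i^\top|&\le C\big(|\widetilde m_i|^2\ind{|\widetilde m_i|>K/2}+|\widetilde m_i|\bar d_i+\bar d_i^{\,2}\big).
\end{align*}
By \eqref{scales} and H\"older's inequality, their contributions to the two quantities in \eqref{transfer} are at most
\[
C\big(\|\widetilde m\ind{|\widetilde m|>K/2}\|_\nu+\mathcal E^{1/\nu}\big)\quad\text{and}\quad C\big(\|\widetilde m\ind{|\widetilde m|>K/2}\|_\nu^\nu+\|\widetilde m\|_\nu\,\mathcal E^{1/\nu'}+\mathcal E\big),
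\]
where $C$ does not depend on $b'$ or $\epsilon$. Let $n\to\infty$, using \eqref{UI}, and then let $\mathcal E\to0$. \qed

\subsection{Proof of Lemma \ref{lem:mimic}}\label{app2}

Let $\varphi_k$ be the density of $\cN(0,4^k)$ and $G_k=\varphi_k\otimes\varphi_k$. Call a continuous function $\chi$ on $\R^2$ \emph{neutral} if $\chi(-y,-z)=\chi(y,z)$, and either $\int z\chi(y,z)dz=0$ for all $y$ or $\int y\chi(y,z)dy=0$ for all $z$.

\step{1} \emph{If $\chi_1,\chi_2$ are neutral and bounded in modulus by $G_k/10$, then the probability density proportional to $G_k+\chi_1+\chi_2$ is the law of $\int_0^1H\,dW$ for some diagonal $H$ with $|H|\le C2^k$.}

By scaling, assume that $k=0$. We use the embedding of \cite{Bass}. Let $f\ge\varphi_0/2$ be a continuous centred density on $\R$, and let $F$ be the increasing map that transports $\varphi_0$ to $f$. Let $\Phi$ be the normal distribution function. If also $f\le2\varphi_0$, then $\Phi(F(x))\ge\Phi(x)/2$ and $1-\Phi(F(x))\ge(1-\Phi(x))/2$. The function $\varphi_0\circ\Phi^{-1}$ is concave, symmetric about $1/2$ and zero at $0$, so $\varphi_0(F(x))\ge\varphi_0(x)/2$. Hence $0<F'=\varphi_0/(f\circ F)\le4$. For a scalar Brownian motion $Z$, the variable
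\[
F(Z_1)=\int_0^1\E[F'(Z_1)\mid Z_t]\,dZ_t
\]
thus has density $f$ and an integrand bounded by $4$.

The density in question is a mixture of the normalised versions of $G_0/2+\chi_j$, $j=1,2$. Select one of them at time $0$. Suppose for instance that $\int z\chi_j\,dz=0$. Then the marginal density of $y$ and the conditional densities of $z$ given $y$ are centred, and they lie between $\frac23\varphi_0$ and $\frac32\varphi_0$. Generate $y$ from the first coordinate of $W$ on $[0,1/2]$, and then $z$ from the second coordinate on $[1/2,1]$. This proves the assertion. The construction is explicit, and so is measurable in any parameters.

\step{2} \emph{Case (i).} Put
\[
u_k(x)=4^{-k}x\varphi_k(x),\qquad D_k=u_k\otimes u_k,\qquad R_k=f_k-G_k-4^k\rho_kD_k .
\]
The function $u_k$ is odd and $\int xu_k(x)dx=1$. Since $\int zf_k(y,z)dz=4^k\rho_ku_k(y)$, we have $\int zR_k(y,z)dz=0$. For $\rho\le1/4$, scaling and a comparison of Gaussian tails give
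\begin{equation}\label{dominate}
|f_{k-1}-G_{k-1}|+|R_{k-1}|\le C\rho\min(G_k,f_k),\qquad|u_j\otimes u_l|\le C4^{-k}\min(G_k,f_k)
\end{equation}
for $j,l\in\{k-2,k-1\}$.

Take $\pi_k=A\rho4^{-k}$ for $1\le k\le L$, and let $\pi_0$ be the remaining mass. Here $A$ is a large absolute constant and $\rho_*\le1/A$. Then $\pi_k\le4^{-k}$ for all $k\ge0$, and $S_k=\sum_{l\le k}\pi_l4^l\rho_l$ lies in $[0,2\rho]$. With $S_{-1}=0$, set
\[
h_k=\pi_{k-1}R_{k-1}+S_{k-2}(D_{k-2}-D_{k-1}),\qquad1\le k\le L .
\]
Summation by parts gives
\begin{equation}\label{stair}
\sum_{k=0}^L\pi_kf_k=\pi_0G_0+\sum_{k=1}^{L-1}(\pi_kG_k+h_k)+\big(\pi_Lf_L+h_L+S_{L-1}D_{L-1}\big).
\end{equation}
Each $h_k$ has integral zero and is the sum of the two neutral functions
\[
\pi_{k-1}R_{k-1}+S_{k-2}\,u_{k-1}\otimes(u_{k-2}-u_{k-1})\qquad\text{and}\qquad S_{k-2}(u_{k-2}-u_{k-1})\otimes u_{k-2}.
\]
By \eqref{dominate}, both are bounded in modulus by $(C/A)\pi_k\min(G_k,f_k)$. Likewise $|S_{L-1}D_{L-1}|\le(C/A)\pi_Lf_L$. For $A$ large, Step 1 therefore applies to $G_k+h_k/\pi_k$, and the last bracket of \eqref{stair} lies between $0$ and $2\pi_Lf_L$.

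Now draw $k$ with law $\pi$ at time $0$. If $k<L$, use the integrand of Step 1 and put $\zeta=0$. If $k=L$, put $H=0$ and draw $\zeta$ from the normalised last bracket. The bounds in (i) follow.

\step{3} \emph{Case (ii).} Take $\pi_1=\rho^{1/2}$, $\pi_2=\rho^{5/4}$ and $\pi_0=1-\pi_1-\pi_2$, and let $S_0=\pi_0\rho_0$. With $\ell=(\log(1/\rho))^{1/4}$, put
\[
\varphi_\pm=\varphi_0(\cdot\mp\ell),\qquad\bar\varphi=\frac{\varphi_++\varphi_-}2,\qquad u=\frac{\varphi_+-\varphi_-}{2\ell},
\]
and
\[
h=\frac{\varphi_+\otimes\varphi_++\varphi_-\otimes\varphi_-}{2\ell^2}=\ell^{-2}\bar\varphi\otimes\bar\varphi+u\otimes u .
\]
Then $\int xu(x)dx=1$ and
\[
\sum_{k=0}^2\pi_kf_k=\pi_0G_0+\big(\pi_1G_1+\pi_0R_0+S_0(D_0-h)\big)+\big(S_0h+\pi_2f_2+\pi_1(f_1-G_1)\big).
\]
The first bracket is $\pi_1G_1$ plus the two neutral functions
\[
\pi_0R_0-S_0\ell^{-2}\bar\varphi\otimes\bar\varphi+S_0\,u\otimes(u_0-u)\qquad\text{and}\qquad S_0(u_0-u)\otimes u_0 .
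\]
Since $\varphi_\pm\le2e^{\ell^2/6}\varphi_1$, both are bounded in modulus by $C\rho e^{\ell^2/3}G_1$. For small $\rho$, this is less than $\pi_1G_1/10$, so Step 1 applies.

By \eqref{dominate}, $\pi_1|f_1-G_1|\le C\rho^{3/2}f_2\le\pi_2f_2$ for small $\rho$. The second bracket is therefore nonnegative, and its first absolute moment is at most $C(\rho/\ell+\rho^{5/4})\le C\rho/\ell$. Select one of the three components at time $0$ according to its mass, and use the last one for $\zeta$ as before. This proves (ii). \qed

\end{document}
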